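\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\n}{\nabla}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\medskip\noindent\textit{\underline{Step #1}: #2.}}

\title{Weighted eigenvalues, Fokker--Planck estimates and elliptic equations with arbitrary power growth in the gradient}
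\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $q>1$, the solvability threshold in $\lambda$ of the Robin problem
\[
\begin{cases}
\Delta u+|\n u|^q+\lambda f=0&\text{in }\Om,\\
\frac{\de u}{\de\nu}+\beta u=0&\text{on }\de\Om,
\end{cases}
\]
and that of the equation alone in an arbitrary domain of $\R^N$. The datum $f$ may be a sign-changing distribution. The threshold is given by a variational formula, and it is comparable to a first weighted eigenvalue of the $p$-Laplacian, $p=q/(q-1)$, with constants depending only on $N$ and $q$. The proof rests on the estimate
\[
\int_{\R^N}\Big|\frac{\n m}{m}\Big|^p m\,dx\le C(N,p)\int_{\R^N}|b|^p m\,dx,\qquad 1<p<\infty,
\]
for nonnegative solutions of the Fokker--Planck equation $\Delta m=\dv(bm)$. This settles the problem of extending the $L^2$ estimate of Bogachev and R\"ockner to other exponents. We also show that, for $q\ge N/(N-1)$ and below the threshold, weak solutions are dense in the set of all supersolutions.
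\end{abstract}

\begin{center}
\begin{minipage}{12cm}
\small\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

This paper deals with elliptic problems whose lower order term grows like an arbitrary power of the gradient. The model is
\begin{equation}\label{robin}
\begin{cases}
-\Delta u=|\n u|^q+\lambda f&\text{in }\Om,\\
\frac{\de u}{\de\nu}+\beta u=0&\text{on }\de\Om,
\end{cases}
\end{equation}
where $\Om$ is a bounded $C^1$ domain of $\R^N$, $N\ge2$, $\nu$ is its outer normal, $q>1$ and $\lambda,\beta>0$. Together with \eqref{robin} we study the equation
\begin{equation}\label{eq}
-\Delta u=|\n u|^q+\lambda f\quad\text{in }\Om
\end{equation}
in an arbitrary domain. The datum $f$ may be a function, a measure or a distribution, and it may change sign. Throughout, $p=q/(q-1)$.

For $q=2$ the substitution $v=e^u$ linearizes the equation, and solvability is governed by the first eigenvalue of the Laplacian with weight $f$. For the Dirichlet problem see \cite{fm00,fm14,adp,ahbv}. For \eqref{eq} with distributions that are form bounded from both sides see \cite{jmv}. Our starting point is the work of Della Pietra, di Blasio and Riey \cite{ddr} on Robin problems with quadratic growth. They consider weights $0\le f\in M^{N/2}(\Om)$ whose singular set has countable closure and stays away from $\de\Om$. They prove that the threshold is the weighted Dirichlet eigenvalue, whatever the value of $\beta$.

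For $q\ne2$ no linearizing substitution is available. Alaa and Pierre \cite{ap} found necessary conditions on measure data. Existence under smallness conditions in Lebesgue or Lorentz norms is proved in \cite{gmp,afm}. Hansson, Maz'ya and Verbitsky \cite{hmv} characterized solvability for nonnegative measures, up to constants, by a trace inequality. They did so in $\R^N$ and, when $q>2$, for the Dirichlet problem in smooth domains. Their criterion was extended to quasilinear operators in \cite{phuc}, and to data $f=\dv G$ with $|G|^q$ small in the capacitary sense in \cite{np}. All these sufficient conditions restrict the size of the whole datum. In contrast with the eigenvalue condition for $q=2$, they do not let a large negative part of $f$ compensate for a large positive part.

We show that an eigenvalue condition governs the problem for every $q>1$. Let
\begin{align*}
\lambda_{1,f}(\Om)&=\inf\Big\{\int_\Om|\n\psi|^pdx:\ \psi\in C^1_c(\Om),\ \langle f,|\psi|^p\rangle=1\Big\},\\
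\lambda_{1,f,\gamma}(\Om)&=\inf\Big\{\int_\Om|\n\psi|^pdx+\gamma\int_{\de\Om}|\psi|^pd\cH:\ \psi\in C^1(\overline\Om),\ \langle f,|\psi|^p\rangle=1\Big\},
\end{align*}
where $\cH$ is the surface measure on $\de\Om$ and $\inf\emptyset=+\infty$. Let $\lambda_{1,f,\infty}(\Om)$ be the limit of $\lambda_{1,f,\gamma}(\Om)$ as $\gamma\to+\infty$. Equation \eqref{eq} can have a weak solution only if $f\in L^1_{\rm loc}+W^{-1,q}_{\rm loc}$. Our main result (Theorem \ref{main}) states that for every such $f$ there is a number $\lambda^*$ such that \eqref{eq} is solvable for $0<\lambda<\lambda^*$ and is not solvable for $\lambda>\lambda^*$. This number is given by the variational formula \eqref{Lambda}, and
\begin{equation}\label{introbound}
c_0(N,q)\,\lambda_{1,f}(\Om)\le\lambda^*\le(p-1)^{p-1}\lambda_{1,f}(\Om).
\end{equation}
Nothing is assumed on the domain or on the size of the negative part of $f$. The same holds for \eqref{robin}, with $\lambda_{1,f,\infty}$ in place of $\lambda_{1,f}$, if $f$ is form bounded from below with an arbitrary constant, for instance if $f\ge0$. The Robin threshold never depends on $\beta$. Moreover, if $q\ge N/(N-1)$ and $\lambda<\lambda^*$, every supersolution is a limit of weak solutions.

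The exponential substitution is replaced by an estimate for the stationary Fokker--Planck equation
\begin{equation}\label{fp}
\Delta m=\dv(bm)\quad\text{in }\R^N,\qquad m\ge0.
\end{equation}
Bogachev and R\"ockner \cite{br} proved that probability solutions of \eqref{fp} satisfy
\begin{equation}\label{lp}
\int_{\R^N}\Big|\frac{\n m}m\Big|^pm\,dx\le C\int_{\R^N}|b|^pm\,dx
\end{equation}
with $p=2$ and $C=1$. The validity of \eqref{lp} for other exponents is a long-standing question; see \cite[Chapter 3]{bkrs} and \cite{bps}. The estimate fails for $p=1$ \cite{bps}, and the finiteness of the left-hand side is known under further hypotheses on $b$ \cite{bkr}. To our knowledge, \eqref{lp} was open for every $p\ne2$ in $(1,\infty)$. We prove it for all these exponents in Theorem \ref{thmfp}.

Weighted Calder\'on--Zygmund theory does not give \eqref{lp}, since $m$ need not even be a doubling weight. Our observation is a mean value identity. It shows that, where the maximal function of $b$ relative to $m\,dx$ is at most $t$, the density $m$ is essentially constant at the scale $1/t$. The unweighted theory can then be applied separately at each level $t$.

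Supersolutions are obtained from \eqref{lp} by convex duality. Duality criteria for equations without gradient terms go back to Baras and Pierre \cite{bp}, and our dual functional is the analogue of that of Donsker and Varadhan \cite{dv}. To pass from supersolutions to solutions, also beyond quadratic growth, we use the Baire category method, in the spirit of \cite{dm,ds}. For $q=2$, the abundance of weak solutions was described by Abdellaoui, Dall'Aglio and Peral \cite{adp}.

Unlike \cite{ddr}, we treat only the model equation, and in the Robin case we need a $C^1$ boundary. We claim no regularity of the solutions beyond $W^{1,q}$, and we do not discuss $\lambda=\lambda^*$.

Section 2 contains the functional setting and a level set lemma for \eqref{fp}. In Section 3 we prove \eqref{lp} and a version of it up to the boundary, and we compare the dual functional with the weighted eigenvalues. Section 4 contains the existence theorem and two examples.

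\section{Preliminaries}

\subsection{Functional setting}

A domain is a connected open set. We treat two settings at once.
\begin{enumerate}
\item[(E)] $\Om$ is any domain, $\cT=C^1_c(\Om)$, $V=W^{1,q}_{\rm loc}(\Om)$ and $\langle Lu,\varphi\rangle=\int_\Om\n u\cdot\n\varphi$.
\item[(R)] $\Om$ is a bounded $C^1$ domain, $\cT=C^1(\overline\Om)$, $V=W^{1,q}(\Om)$ and $\langle Lu,\varphi\rangle=\int_\Om\n u\cdot\n\varphi+\beta\int_{\de\Om}u\varphi$.
\end{enumerate}
In statements that cover both settings, the integrals over $\de\Om$ are to be omitted in (E). We denote by $\cT_+$ the set of nonnegative elements of $\cT$, and by $X$ the space of functionals on $\cT$ of the form
\[
\langle g,\varphi\rangle=\int_\Om(g_0\varphi+g_1\cdot\n\varphi)\,dx,\qquad g_0\in L^1(\Om),\quad g_1\in L^q(\Om;\R^N).
\]
In (E) only local integrability of $g_0$ and $|g_1|^q$ is required. In (R), $X$ contains the dual of $W^{1,p}(\Om)$, and hence the measures $h\cH$ with $h\in L^q(\de\Om)$. In both settings $Lu-|\n u|^q\in X$ for every $u\in V$, so that only data in $X$ can admit solutions.

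Given $g\in X$, the \emph{defect} of $u\in V$ is
\[
\tau_u=Lu-|\n u|^q-g.
\]
We call $u$ a \emph{solution} with datum $g$ if $\tau_u=0$, and a \emph{supersolution} if $\tau_u\ge0$ on $\cT_+$. In the latter case $\tau_u$ is a Radon measure, on $\Om$ in (E) and on $\overline\Om$ in (R). A supersolution is \emph{strict} if $\tau_u\ge\eps|\n u|^q$ for some $\eps>0$. The solutions with datum $\lambda f$ are the weak solutions of \eqref{eq} and of \eqref{robin}, respectively.

In (R) we shall assume that, for some constant $K$,
\begin{equation}\tag{$H_f$}\label{Hf}
\langle f,|\psi|^p\rangle\ge-K\|\psi\|^p_{W^{1,p}(\Om)}\qquad\text{for all }\psi\in\cT.
\end{equation}
This holds if $f\ge0$. If $p<N$, it also holds for every $f$ in the Marcinkiewicz space $M^{N/p}(\Om)$.

For $u\in V$ and $m\in\cT_+$ we set
\[
\Phi(u,m)=\int_\Om\big(\n u\cdot\n m-|\n u|^qm\big)\,dx,
\]
which is concave in $u$ and linear in $m$. By Young's inequality,
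\begin{equation}\label{cacc}
\Phi(u,|\psi|^p)\le C\int_\Om|\n\psi|^p-\frac12\int_\Om|\n u|^q|\psi|^p\qquad(\psi\in\cT).
\end{equation}

We need two facts from nonlinear potential theory. For a finite measure $\sigma\ge0$ on $\R^N$ and $\ell>0$, let
\[
W_\ell\sigma(x)=\int_0^\ell\Big(\frac{\sigma(B_\rho(x))}{\rho^{N-p}}\Big)^{q-1}\frac{d\rho}\rho,\qquad \omega_\sigma(\ell)=\sup_{x\in\R^N}\big(W_\ell\sigma(x)\big)^{p-1}.
\]
First, if $p\le N$, the set $\{W_1\sigma=\infty\}$ has zero $p$-capacity \cite[Proposition 6.3.12]{ah}. Second, for Lipschitz functions $\psi$ with compact support,
\[
\int|\psi|^pd\sigma\le C(N,p)\,\omega_\sigma(1)\|\psi\|^p_{W^{1,p}(\R^N)}.
\]
For $p\le N$ this is Wolff's inequality combined with the capacitary criterion for trace inequalities \cite[Theorems 4.5.2 and 7.2.1]{ah}. For $p>N$ it follows from Morrey's embedding. By extension and scaling, if $Q$ is a cube of side $\ell$ and $\psi_Q$ is the mean of $\psi$ over $Q$,
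\begin{equation}\label{cube}
\int_Q|\psi-\psi_Q|^pd\sigma\le C\omega_\sigma(\ell)\int_Q|\n\psi|^pdx.
\end{equation}
Covering $Q$ by balls of radius $\ell/2$, we also see that $\sigma(Q)\le C\omega_\sigma(\ell)\ell^{N-p}$.

For a finite signed measure $e$ we put
\[
\|e\|_*=\sup\Big\{\Big|\int|\psi|^pde\Big|:\ \psi\in\mathrm{Lip}_c(\R^N),\ \|\psi\|_{W^{1,p}(\R^N)}\le1\Big\}.
\]
If $e$ is supported in the closure of a bounded $C^1$ domain $D$, the extension theorem and Friedrichs' inequality give
\begin{equation}\label{star}
\Big|\int|\psi|^pde\Big|\le C_D\|e\|_*\|\psi\|^p_{W^{1,p}(D)}\le C'_D\|e\|_*\Big(\int_D|\n\psi|^p+\int_{\de D}|\psi|^p\Big).
\end{equation}

\begin{lemma}\label{lemmeas}
\begin{enumerate}[(a)]
\item Let $\sigma_n\ge0$ satisfy $\sigma_n(B_\rho(x))\le C\rho^{N-\alpha}$ for all $x$ and all $\rho\le1$, with $C$ and $\alpha<p$ independent of $n$. If $\sigma_n(\R^N)\to0$, then $\|\sigma_n\|_*\to0$.
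\item Let $D$ be a bounded $C^1$ domain, and let $\sigma\ge0$ be a finite measure supported in $\overline D$ with $\omega_\sigma(\ell)\to0$ as $\ell\to0$. Then $\|\sigma\|_*<\infty$, and $\sigma$ is a limit in the norm $\|\cdot\|_*$ of bounded nonnegative functions vanishing outside $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing \eqref{cube} over a partition of $\R^N$ into half-open cubes of side $\ell$, we get
\[
\|\sigma\|_*\le C\omega_\sigma(\ell)+C\ell^{-N}\sigma(\R^N).
\]
This gives the first claim in (b). It also gives (a), where $\omega_{\sigma_n}(\ell)\le C\ell^{p-\alpha}$.

If $\ell$ is small and $Q$ meets $\overline D$, the set $Q'=3Q\cap D$ has measure at least $c\ell^N$. Let $g_\ell=\sum_Q\sigma(Q)|Q'|^{-1}\chi_{Q'}$, the sum running over these cubes. By \eqref{cube} and Poincar\'e's inequality on $3Q$,
\[
\s_\ell:=\sum_Q\int_Q|\psi-\psi_Q|^pd\sigma+\sum_Q\sigma(Q)\fint_{Q'}|\psi-\psi_Q|^pdx\le C\omega_\sigma(\ell)\int_{\R^N}|\n\psi|^p.
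\]
Both $\|\psi\|_{L^p(\sigma)}$ and $\|\psi\|_{L^p(g_\ell dx)}$ differ from $(\sum_Q\sigma(Q)|\psi_Q|^p)^{1/p}$ by at most $s_\ell^{1/p}$. Hence $\|g_\ell-\sigma\|_*\to0$.
\end{proof}

The next lemma will show that the Robin term is always of lower order.

\begin{lemma}\label{lemtrace}
In the setting {\rm(R)}, let $K>0$, and let $u\in V$ satisfy $\|u\|_{W^{1,q}(\Om)}\le K$ and
\begin{equation}\label{hyptrace}
\int_\Om|\n u|^q|\psi|^p\le K\|\psi\|^p_{W^{1,p}(\Om)}+K\int_{\de\Om}|u||\psi|^p\qquad\text{for all }\psi\in\cT.
\end{equation}
Then $\|(|u|-k)^+\cH\|_*\to0$ as $k\to\infty$, uniformly with respect to all such $u$.
\end{lemma}

\begin{proof}
Fix $\alpha_0$ with $\max\{1,p-1\}<\alpha_0<p$. We consider balls $B_\rho$ centered on $\de\Om$, with $\rho\le1$, and constants independent of $u$. Suppose that
\begin{equation}\label{morrey}
\int_{\Om\cap B_\rho}|\n u|^q\le C\rho^{N-\alpha}
\end{equation}
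for all these balls. This is true for $\alpha=\max\{N,p\}$. Let $\alpha'=\max\{\alpha/q,\alpha_0\}$, so that $\fint_{\Om\cap B_\rho}|\n u|\le C\rho^{-\alpha'}$. Since $\alpha'>1$, Poincar\'e's inequality on dyadic scales gives $\fint_{\Om\cap B_\rho}|u|\le C\rho^{1-\alpha'}$. The trace inequality in $W^{1,1}$ then yields
\begin{equation}\label{morreyb}
\int_{\de\Om\cap B_\rho}|u|\le C\rho^{N-\alpha'}.
\end{equation}
Inserting a cutoff function in \eqref{hyptrace}, we obtain \eqref{morrey} with $\max\{p,\alpha/q\}$ in place of $\alpha$. After finitely many repetitions $\alpha=p$, and since $p/q=p-1$, \eqref{morreyb} holds with $\alpha'=\alpha_0<p$. Finally, $\int_{\de\Om}(|u|-k)^+\le k^{1-q}\int_{\de\Om}|u|^q\le Ck^{1-q}$, and Lemma \ref{lemmeas}(a) applies.
\end{proof}

\subsection{A level set lemma}

Let $\Theta(s)=\min\{s,s^{p+1}\}$ for $s\ge0$. A direct computation gives
\begin{equation}\label{theta}
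\int_0^\infty t^{p-1}\Theta(a/t)\,dt=q\,a^p\qquad(a\ge0).
\end{equation}

\begin{lemma}\label{level}
Let $D\subset\R^N$ be open, let $0\le m\in W^{1,1}_{\rm loc}(D)$, and let $b$ be a measurable vector field with $bm\in L^1_{\rm loc}(D)$ and $\Delta m=\dv(bm)$ in $D$. Put $d\mu=m\,dx$, $v=\n m/m$ and $D_t=\{x\in D:\dist(x,\R^N\setminus D)>8/t\}$. Then, for every $t>0$,
\begin{equation}\label{levelest}
\mu\big(D_t\cap\{|v|>C_0t\}\big)\le C\int_D\Theta(|b|/t)\,d\mu,
\end{equation}
where $C_0$ and $C$ depend only on $N$ and $p$.
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. Write $F=bm$.

\step{1}{the exceptional set} Let $Z$ be the set of points $x\in D_2$ such that
\[
\int_{B_\rho(x)}|b|\,d\mu>2\mu(B_\rho(x))\quad\text{for some }\rho\le4.
\]
Each of these balls $B$ satisfies $\mu(B)\le\int_{B\cap\{|b|>1\}}|b|\,d\mu$. By Besicovitch's covering theorem, $\mu(Z)\le C\int_{\{|b|>1\}}|b|\,d\mu$. Consequently
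\begin{equation}\label{Z}
\mu(Z)+\int_Z|b|\,d\mu\le C\int_D\Theta(|b|)\,d\mu.
\end{equation}

\step{2}{a mean value identity} Let $x\in D_2\setminus Z$ be a Lebesgue point of $m$ and $F$, and put $a(\rho)=\fint_{B_\rho(x)}m$. Testing the equation with $(\rho^2-|y-x|^2)^+$, we find
\[
a'(\rho)=\fint_{B_\rho(x)}\n m\cdot\frac{y-x}\rho\,dy=\fint_{B_\rho(x)}F\cdot\frac{y-x}\rho\,dy.
\]
Since $x\notin Z$, this gives $|a'|\le2a$ on $(0,4]$. Therefore
\begin{equation}\label{harnack}
e^{-8}m(x)\le\fint_{B_\rho(x)}m\le e^8m(x)\quad(0<\rho\le4),\qquad |F(x)|\le2m(x).
\end{equation}

\step{3}{the estimate on a cube} Partition $\R^N$ into congruent cubes of diameter $1$. Let $Q$ be one of them with $\mu(Q\cap D_1\setminus Z)>0$. Choose a point $x_Q\in Q\cap D_1\setminus Z$ at which \eqref{harnack} holds and $m_Q:=m(x_Q)>0$, and let $B=B_2(x_Q)$. For $y\in B$ we have $y\in D_2$, $B_2(y)\subset B_4(x_Q)$ and $B\subset B_4(y)$. Hence \eqref{harnack} and the definition of $Z$ give
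\begin{equation}\label{flat}
C^{-1}m_Q\le m\le Cm_Q\ \text{ a.e. in }B\setminus Z,\qquad\int_B(m+|F|)\le Cm_Q.
\end{equation}

Let $\Gamma$ be the fundamental solution of $\Delta$ and $w=\dv\big(\Gamma*(F\chi_B)\big)$. The function $m-w$ is harmonic in $B$, with $L^1(B)$ norm at most $Cm_Q$. Thus $|\n(m-w)|\le Cm_Q$ on $Q$.

The operator $T=\n\Delta^{-1}\dv$ is bounded on $L^{p+1}(\R^N)$ and is of weak type $(1,1)$ \cite[Chapter II]{stein}. We have $\n w=T(F\chi_B)$ a.e.\ in $B$. Indeed, this identity holds after mollifying $w$ and $F\chi_B$, and both sides converge locally in measure in $B$. So, if $C_0$ is large, $|T(F\chi_B)|>2m_Q$ a.e.\ in $(Q\setminus Z)\cap\{|v|>C_0\}$. We use the $L^{p+1}$ bound for $F\chi_{B\setminus Z}$ and the weak type bound for $F\chi_{B\cap Z}$. By \eqref{flat},
\begin{align*}
\mu\big((Q\setminus Z)\cap\{|v|>C_0\}\big)&\le Cm_Q\Big(m_Q^{-p-1}\int_{B\setminus Z}|F|^{p+1}dx+m_Q^{-1}\int_{B\cap Z}|F|\,dx\Big)\\
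&\le C\int_{B\setminus Z}|b|^{p+1}d\mu+C\int_{B\cap Z}|b|\,d\mu.
\end{align*}
In $B\setminus Z$ we have $|b|\le2$ $\mu$-a.e., so $|b|^{p+1}\le C\Theta(|b|)$ there. The balls $B$ have bounded overlap. Summing over $Q$ and using \eqref{Z}, we obtain \eqref{levelest}.
\end{proof}

\section{Fokker--Planck estimates and the first weighted eigenvalue}

We begin with the estimate in the whole space.

\begin{theorem}\label{thmfp}
Let $1<p<\infty$, let $\mu\ge0$ be a Radon measure on $\R^N$, and let $b\in L^p(\mu;\R^N)$ satisfy $\Delta\mu=\dv(b\mu)$ in the sense of distributions. Then $d\mu=m\,dx$, with $m^{1/p}\in W^{1,p}_{\rm loc}(\R^N)$, and
\[
\int_{\R^N}\Big|\frac{\n m}m\Big|^pd\mu\le C(N,p)\int_{\R^N}|b|^pd\mu.
\]
\end{theorem}

\begin{proof}
If $\mu$ has a density in $W^{1,1}_{\rm loc}$, it suffices to multiply \eqref{levelest} by $t^{p-1}$, integrate over $t>0$ and use \eqref{theta}.

In general, let $\eta_\eps$ be a standard mollifier, $m_\eps=\mu*\eta_\eps+\eps$ and $b_\eps=((b\mu)*\eta_\eps)/m_\eps$. The pair $(m_\eps,b_\eps)$ solves \eqref{fp}, and $\int|b_\eps|^pm_\eps\le\int|b|^pd\mu$ by H\"older's inequality. Hence $\int|\n m_\eps^{1/p}|^p\le C\int|b|^pd\mu$. A subsequence of $m_\eps^{1/p}$ converges to some $\psi$, weakly in $W^{1,p}_{\rm loc}$ and strongly in $L^p_{\rm loc}$. Then $d\mu=\psi^pdx$, and the estimate follows by lower semicontinuity.
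\end{proof}

In a bounded domain, the geometry affects only the constant in front of a boundary term.

\begin{prop}\label{propbd}
Let $\Om$ be a bounded $C^1$ domain and $0\le m\in C^1(\overline\Om)$. Let $b\in L^p(m\,dx;\R^N)$ satisfy $\int_\Om(\n m-bm)\cdot\n\varphi=0$ for all $\varphi\in C^1(\overline\Om)$. Then
\[
\int_\Om\Big|\frac{\n m}m\Big|^pm\le C(N,p)\int_\Om|b|^pm+C(\Om,p)\int_{\de\Om}m.
\]
\end{prop}

\begin{proof}
Let $F=bm$, $J=\n m-F$, $v=\n m/m$ and $d\mu=m\chi_\Om\,dx$. We may assume that $m>0$ in $\overline\Om$: otherwise we replace $m$ by $m+\delta$, keep $F$ fixed, and let $\delta\to0$. In particular $v$ is bounded.

\step{1}{low levels} By Gagliardo's theorem \cite{gag}, $m$ has an extension $0\le\tilde m\in W^{1,1}(\R^N)$ with $\int_{\R^N\setminus\Om}|\n\tilde m|\le C_\Om\int_{\de\Om}m$. Extend $F$ by $\n\tilde m$ outside $\Om$, and note that this field vanishes a.e.\ where $\tilde m=0$. Since $J\chi_\Om$ is divergence free in $\R^N$, Lemma \ref{level} applies to $\tilde m$. As $\Theta(s)\le s$, we get for all $t>0$
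\begin{equation}\label{low}
\mu(\{|v|>C_0t\})\le C\int\Theta(|b|/t)\,d\mu+\frac{C(\Om,p)}t\int_{\de\Om}m.
\end{equation}

\step{2}{high levels} Let $0<\eps\le1/2$. There is $R>0$ with the following property. In suitable orthonormal coordinates centered at any point of $\de\Om$, the set $\Om$ coincides in $B_{16R}$ with $\{x_N>h(x')\}$, where $h\in C^1(\R^{N-1})$, $h(0)=0$ and $|\n h|\le\eps$. The map $\Psi(x)=(x',x_N-h(x'))$ preserves volume and is $2$-bi-Lipschitz. On the upper half of $B_{8R}$ define
\[
\hat m=m\circ\Psi^{-1},\qquad\hat J=(D\Psi\,J)\circ\Psi^{-1},\qquad \hat F=\n\hat m-\hat J.
\]
Then $|\hat F\circ\Psi|\le2|F|+2\eps|\n m|$ and $|\n m|\le2|\n\hat m\circ\Psi|$. We reflect $\hat m$ and the tangential components of $\hat J$ evenly, and the normal component of $\hat J$ oddly. By the hypothesis on $J$, we obtain $\Delta\hat m=\dv\hat F$ in $B_{8R}$. For $t>8/R$, Lemma \ref{level} gives
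\[
\mu\big(B_{2R}\cap\{|v|>2C_0t\}\big)\le C\int_{B_{16R}}\Theta\Big(\frac{|b|+\eps|v|}t\Big)d\mu.
\]
We sum over the points of a maximal $R$-separated subset of $\de\Om$. The balls of radius $2R$ cover $\{\dist(\cdot,\de\Om)<R\}$, and the overlap of those of radius $16R$ is bounded in terms of $N$. The rest of $\Om$ is covered by Lemma \ref{level} with $D=\Om$. Thus
\begin{equation}\label{high}
\mu(\{|v|>2C_0t\})\le C(N,p)\int\Theta\Big(\frac{|b|+\eps|v|}t\Big)d\mu\qquad(t>8/R).
\end{equation}

Now integrate \eqref{low} over $t\le8/R$ and \eqref{high} over $t>8/R$, against $t^{p-1}dt$. Since $p>1$, we get
\[
\int|v|^pd\mu\le C(N,p)\int(|b|+\eps|v|)^pd\mu+C(\Om,p)R^{1-p}\int_{\de\Om}m.
\]
Choosing $\eps=\eps(N,p)$ small enough, we conclude.
\end{proof}

We now introduce the quantity that gives the exact threshold. For $m\in\cT_+$ let
\[
\cE(m)=\sup_{u\in V}\Phi(u,m)\in[0,+\infty],
\]
and define
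\begin{equation}\label{Lambda}
\lambda^*=\begin{cases}
\inf\{\cE(m):\ m\in\cT_+,\ \langle f,m\rangle=1\}&\text{in (E)},\\[1mm]
\displaystyle\lim_{\gamma\to+\infty}\inf\Big\{\cE(m)+\gamma\int_{\de\Om}m:\ m\in\cT_+,\ \langle f,m\rangle=1\Big\}&\text{in (R)}.
\end{cases}
\end{equation}
This number does not involve $\beta$. We write $\lambda_1=\lambda_{1,f}(\Om)$ in (E) and $\lambda_1=\lambda_{1,f,\infty}(\Om)$ in (R).

\begin{prop}\label{propcomp}
There are $c_0=c_0(N,q)>0$ and $\gamma_0=\gamma_0(\Om,q)$ with the following properties.
\begin{enumerate}[(i)]
\item Let $g\in X$, $A>0$ and $B\ge0$. If $\langle g,|\psi|^p\rangle\le A\int_\Om|\n\psi|^p+B\int_{\de\Om}|\psi|^p$ for all $\psi\in\cT$, then
\[
\langle g,m\rangle\le\frac A{c_0}\,\cE(m)+(A\gamma_0+B)\int_{\de\Om}m\qquad\text{for all }m\in\cT_+.
\]
\item For every $f\in X$ we have $c_0\lambda_1\le\lambda^*\le(p-1)^{p-1}\lambda_1$.
\end{enumerate}
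\end{prop}

\begin{proof}
We have $\sup_{s\ge0}(as-s^q)=c_qa^p$ for $a\ge0$, where $c_q=(q-1)q^{-p}$. Let $\cE(m)<\infty$. Replacing $u$ by its multiples in the definition of $\cE$, we get
\[
\Big|\int_\Om\n u\cdot\n m\Big|\le\Big(\frac{\cE(m)}{c_q}\Big)^{1/p}\Big(\int_\Om|\n u|^qm\Big)^{1/q}\qquad(u\in V).
\]
By the Hahn--Banach theorem there is a field $b$ with $c_q\int_\Om|b|^pm\le\cE(m)$ and $\int_\Om(\n m-bm)\cdot\n u=0$ for all $u\in V$. We apply Theorem \ref{thmfp} in (E), extending $m$ by zero, and Proposition \ref{propbd} in (R). This gives
\begin{equation}\label{lower}
p^{-p}\int_\Om\Big|\frac{\n m}m\Big|^pm\le\frac1{c_0}\cE(m)+\gamma_0\int_{\de\Om}m.
\end{equation}
Let $\psi_\eps=(m+\eps)^{1/p}-\eps^{1/p}\in\cT$. The integral $\int_\Om|\n\psi_\eps|^p$ is at most the left-hand side of \eqref{lower}. As $\eps\to0$, $\psi_\eps^p\to m$ uniformly and $\n\psi_\eps^p\to\n m$ boundedly a.e. This proves (i), and (i) implies the lower bound in (ii). The upper bound follows from
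\[
\cE(|\psi|^p)\le c_qp^p\int_\Om|\n\psi|^p=(p-1)^{p-1}\int_\Om|\n\psi|^p.\qedhere
\]
\end{proof}

\begin{prop}[Duality]\label{dual}
Let $g\in X$ satisfy $\langle g,m\rangle\le\cE(m)$ for all $m\in\cT_+$. Then there is $w\in V$ such that $\Phi(w,m)\ge\langle g,m\rangle$ for all $m\in\cT_+$.
\end{prop}

\begin{proof}
Choose a sequence $(m_i)$ that is dense in $\cT_+$ for $C^1$ convergence, with supports in a fixed compact set in the case (E). In (R) we include the constant $1$ in the sequence. In (E) we include functions $\psi_j^p$, where $\psi_j\in\cT_+$ equals $1$ on $D_j$, and $(D_j)$ is an exhaustion of $\Om$ by smooth bounded domains.

For each $k$, the set
\[
\{y\in\R^k:\ \text{for some }u\in V,\ y_i\le\Phi(u,m_i)-\langle g,m_i\rangle\text{ for all }i\le k\}
\]
is convex. Suppose that it is disjoint from $(-1/k,\infty)^k$. A separating hyperplane then provides a convex combination $m$ of $m_1,\dots,m_k$ with $\cE(m)-\langle g,m\rangle\le-1/k$, against the hypothesis. So there is $u_k\in V$ with
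\[
\Phi(u_k,m_i)\ge\langle g,m_i\rangle-1/k\qquad(i\le k).
\]
By \eqref{cacc}, after subtracting constants, $(u_k)$ is bounded in $V$. Since $\Phi(\cdot,m_i)$ is weakly upper semicontinuous, the weak limit $w$ of a subsequence satisfies the required inequality for each $m_i$. By density it does so for all $m\in\cT_+$.
\end{proof}

\begin{remark}[The case $q=2$]
The choice $u=\frac12\log(m+\eps)$ shows that $\cE(m)=\frac14\int_\Om|\n m|^2/m$ when $q=2$. In this case one can take $c_0=1$, and the two bounds in Proposition \ref{propcomp}(ii) coincide. In view of \cite[Proposition 3.2]{ddr}, this agrees with the threshold found there.
\end{remark}

\begin{remark}[Data that are regular near $\de\Om$]
Clearly $\lambda_{1,f,\infty}\le\lambda_{1,f}$. Equality holds if $f$ is given near $\de\Om$ by a function in $L^s$, with $s>\max\{1,N/p\}$. To see this, let $d=\dist(\cdot,\de\Om)$ and $\chi=\min\{1,\eps\log^+(d/\delta)\}$, so that $|\n\chi|\le2\eps/(d+\delta)$. The one-dimensional Hardy inequality, applied in boundary charts, and Friedrichs' inequality give
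\[
\int_\Om\frac{|\psi|^p}{(d+\delta)^p}\le C\int_\Om|\n\psi|^p+C_\delta\int_{\de\Om}|\psi|^p,
\]
with $C$ independent of $\delta$. For fixed $\eps$, Lemma \ref{lemmeas}(a) shows that $\|(1-\chi^p)f\|_*\to0$ as $\delta\to0$. For $0<\lambda<\lambda_{1,f}$ we use $\chi\psi$, after mollification, in the definition of $\lambda_{1,f}$. For small $\delta$ and a suitable $\gamma$ we obtain
\[
\lambda\langle f,|\psi|^p\rangle\le(1+C\eps)\int_\Om|\n\psi|^p+\gamma\int_{\de\Om}|\psi|^p\qquad(\psi\in C^1(\overline\Om)),
\]
which proves the claim. For weights that are singular on $\de\Om$, the inequality between the two eigenvalues can be strict \cite{ddr}.
\end{remark}

\section{Existence results for problems with general growth in the gradient}

We first prove that $\lambda$ cannot exceed $\lambda^*$.

\begin{prop}\label{necessary}
Let $f\in X$, and in the setting {\rm(R)} assume \eqref{Hf}. If $\lambda>0$ and there is a supersolution with datum $\lambda f$, then $\lambda\le\lambda^*$.
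\end{prop}

\begin{proof}
A supersolution $u$ satisfies
\begin{equation}\label{nec}
\lambda\langle f,m\rangle\le\Phi(u,m)+\beta\int_{\de\Om}um\le\cE(m)+\beta\int_{\de\Om}um\qquad(m\in\cT_+).
\end{equation}
This settles (E). In (R), \eqref{nec}, \eqref{cacc} and \eqref{Hf} show that $u$ satisfies \eqref{hyptrace}. Write $u\le k+(|u|-k)^+$. By Lemma \ref{lemtrace}, \eqref{star} and Proposition \ref{propcomp}(i), for each $\eps>0$ there is $\gamma$ such that
\[
\beta\int_{\de\Om}um\le\eps\,\cE(m)+\gamma\int_{\de\Om}m\qquad(m\in\cT_+).
\]
Hence $\lambda\le(1+\eps)\lambda^*$ for every $\eps>0$.
\end{proof}

In (E), supersolutions are provided by Proposition \ref{dual}. In (R) we have to take the boundary term into account.

\begin{prop}\label{robinsuper}
In the setting {\rm(R)}, let $K>0$, $\gamma\ge1$ and $0<\theta<1$. Suppose that $g\in X$ satisfies
\begin{equation}\label{adm}
\langle g,|\psi|^p\rangle\ge-K\|\psi\|^p_{W^{1,p}(\Om)},\qquad\langle g,m\rangle\le\cE(m)+\gamma\int_{\de\Om}m
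\end{equation}
for all $\psi\in\cT$ and $m\in\cT_+$. Then there is a supersolution $u$ with datum $\theta g$ such that $\|u\|_{W^{1,q}(\Om)}\le C(K,\gamma,\theta,\beta,q,\Om)$.
\end{prop}

\begin{proof}
Let $h\in X$ be any functional satisfying \eqref{adm}. Proposition \ref{dual}, applied to $h-\gamma\cH$, gives $w[h]\in V$ with zero mean such that
\[
\Phi(w[h],m)\ge\langle h,m\rangle-\gamma\int_{\de\Om}m\qquad(m\in\cT_+).
\]
By \eqref{cacc}, these functions satisfy the hypotheses of Lemma \ref{lemtrace} with a constant independent of $h$. By that lemma, \eqref{star} and Proposition \ref{propcomp}(i), there is $k$ independent of $h$ such that the nonnegative measure
\[
h'=\frac\beta{1-\theta}\big(|w[h]|-k\big)^+\cH
\]
again satisfies \eqref{adm}. Define $h_0=g$, $w_j=w[h_j]$, $h_{j+1}=h_j'$ and
\[
u=k+\frac\gamma\beta+\sum_{j\ge0}\theta(1-\theta)^jw_j.
\]
The series is a convex combination of a bounded sequence in $V$. By the concavity of $\Phi$ and the inequality $(|w_j|-k)^+\ge-w_j-k$,
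\begin{align*}
\Phi(u,m)&\ge\theta\langle g,m\rangle+\beta\sum_{j\ge0}\theta(1-\theta)^j\int_{\de\Om}(|w_j|-k)^+m-\gamma\int_{\de\Om}m\\
&\ge\theta\langle g,m\rangle-\beta\int_{\de\Om}um.\qedhere
\end{align*}
\end{proof}

The following compactly supported singular solutions will be used to absorb the defect of a supersolution.

\begin{lemma}\label{spike}
Let $q\ge N/(N-1)$, $\kappa>0$ and $B=B_\rho(x_0)$. There is $\phi\in W^{1,q}(\R^N)$, vanishing outside $B$, such that $-\Delta\phi=2|\n\phi|^q-\kappa\chi_B$ in $\R^N$ and
\[
2\int|\n\phi|^q=\kappa|B|,\qquad\int|\n\phi|\le\rho\kappa|B|,\qquad|\n\phi(x)|^q\le\kappa+\frac{(N-1)^p}{|x-x_0|^p}.
\]
\end{lemma}

\begin{proof}
We solve, for decreasing $s$,
\[
y'=2|y|^q-\kappa-\frac{N-1}s\,y,\qquad y(\rho)=0.
\]
Since $y'=-\kappa$ at every zero, $y>0$ for $s<\rho$. Integrating, we have
\[
s^{N-1}y(s)+2\int_s^\rho r^{N-1}y^q\,dr=\frac\kappa N(\rho^N-s^N).
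\]
So $y$ exists on $(0,\rho]$, $s^{N-1}y\le\kappa\rho^N/N$, $\int_0^\rho r^{N-1}y^qdr<\infty$, and $s^{N-1}y$ has a limit as $s\to0$. This limit is zero. Otherwise the last integral would diverge, because $(N-1)(q-1)\ge1$.

Let $\phi(x)=\int_{|x-x_0|}^\rho y\,ds$ in $B$. Its flux vanishes at $x_0$ and on $\de B$, so it satisfies the equation in $\R^N$. The first two estimates follow from the integrated identity. Finally, suppose that $y^q>\kappa$ and $y^{q-1}>(N-1)/s$ at some point. Then $y'>0$ there, and both inequalities persist as $s$ increases. This contradicts $y(\rho)=0$ and proves the pointwise bound.
\end{proof}

We can now prove the main result. We denote by $\cS$ the set of supersolutions with datum $\lambda f$. It carries the topology of $L^1_{\rm loc}(\Om)$ in (E) and that of $L^1(\Om)$ in (R).

\begin{theorem}\label{main}
Let $q>1$ and $f\in X$. Consider either equation \eqref{eq} in an arbitrary domain, or problem \eqref{robin} in a bounded $C^1$ domain under the assumption \eqref{Hf}. Let $\lambda^*\in[0,+\infty]$ be given by \eqref{Lambda}.
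\begin{enumerate}[(i)]
\item There is a weak solution if $0<\lambda<\lambda^*$, and there is none if $\lambda>\lambda^*$.
\item We have $c_0(N,q)\lambda_1\le\lambda^*\le(p-1)^{p-1}\lambda_1$, where $\lambda_1=\lambda_{1,f}(\Om)$ for \eqref{eq} and $\lambda_1=\lambda_{1,f,\infty}(\Om)$ for \eqref{robin}.
\item If $q\ge N/(N-1)$ and $0<\lambda<\lambda^*$, the weak solutions form a dense $G_\delta$ subset of $\cS$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (ii) is Proposition \ref{propcomp}(ii), and nonexistence is Proposition \ref{necessary}. From now on $0<\lambda<\lambda^*$.

\step{1}{strict supersolutions exist and are dense in $\cS$} Fix $\lambda<\lambda'<\lambda''<\lambda^*$. There is a supersolution $\bar u$ with datum $\lambda'f$. In (E) this is Proposition \ref{dual}. In (R) it is Proposition \ref{robinsuper}, with $g=\lambda''f$ and $\theta=\lambda'/\lambda''$. The function $u_0=(\lambda/\lambda')\bar u$ satisfies
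\[
Lu_0-\lambda f\ge(\lambda'/\lambda)^{q-1}|\n u_0|^q=:(1+\eps_0)|\n u_0|^q,
\]
so it is a strict element of $\cS$. If $u\in\cS$, $0<t<1$ and $u_t=(1-t)u+tu_0$, then
\[
\tau_{u_t}\ge(1-t)|\n u|^q+t(1+\eps_0)|\n u_0|^q-|(1-t)\n u+t\n u_0|^q.
\]
As a function of $(\n u,\n u_0)\in\R^{2N}$, the right-hand side is continuous, homogeneous of degree $q$ and positive away from the origin. Hence $u_t$ is strict, and $u_t\to u$ as $t\to0$.

\step{2}{existence for $q<N/(N-1)$} Let $D=\Om$ in (R), and let $D\Subset\Om$ be a smooth domain in (E). Choose bounded functions $\tau_n\ge0$ on $D$ that converge weakly, as measures on $\overline D$, to the restriction of $\tau_{u_0}$ to $\overline D$. Put $H(x,\xi)=|\n u_0(x)-\xi|^q-|\n u_0(x)|^q$, and let $T_n$ be the truncation at the levels $\pm n$. By Schauder's theorem there is $z_n\in H^1(D)$ such that
\[
-\Delta z_n+H_n=\tau_n\ \text{ in }D,\qquad\frac{\de z_n}{\de\nu}+\beta z_n=0\ \text{ on }\de D,
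\]
where $H_n=T_1(nz_n^+)\,T_n(H(x,\n z_n))$, and where $\beta=1$ in (E).

Testing with $z_n^-$ gives $z_n\ge0$, and testing with $1$ then gives $\int_DH_n\le C$. Since $H_n\ge-|\n u_0|^q$, the sequence $(H_n)$ is bounded in $L^1(D)$. Therefore $\|T_k(z_n)\|^2_{H^1(D)}\le Ck$ for all $k>0$. By the argument of Boccardo and Gallou\"et \cite{bg}, $(z_n)$ is bounded in $W^{1,s}(D)$ for every $s<N/(N-1)$, and its gradients are relatively compact in $L^1_{\rm loc}(D)$. Thus a subsequence converges in $W^{1,q}(D)$ to some $z\ge0$. As $H(x,\n z)=0$ a.e.\ on $\{z=0\}$, we have $H_n\to H(x,\n z)$ in $L^1(D)$. It follows that $u=u_0-z$ solves \eqref{robin} in the case (R), and solves \eqref{eq} in $D$ in the case (E).

In (E), take such solutions $u_j$ on an exhaustion of $\Om$. By \eqref{cacc}, after subtracting constants, they are bounded in $W^{1,q}_{\rm loc}$. Hence the measures $\Delta(u_j-u_0)$ are locally bounded. Since $q<N/(N-1)$, a subsequence converges strongly in $W^{1,q}_{\rm loc}$, and the limit is a solution.

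\step{3}{reduction of the defect for $q\ge N/(N-1)$} Now $p\le N$. In (R), let $\zeta=1$ and $D=\Om$. In (E), let $\zeta=\psi_0^p$ with $\psi_0\in\cT_+$, and let $D\Subset\Om$ be a smooth domain containing the support of $\zeta$. We claim that, for every strict $u\in\cS$, there are strict $u_n\in\cS$ such that
\begin{equation}\label{claim}
u_n\to u\ \text{ in }\cS,\qquad\limsup_{n\to\infty}\langle\tau_{u_n},\zeta\rangle\le\frac{15}{16}\langle\tau_u,\zeta\rangle.
\end{equation}
We may assume that $\langle\tau_u,\zeta\rangle>0$, and that $\tau_u\ge\eps|\n u|^q$ with $0<\eps<1$.

\medskip
\textit{(a) A regular part of the defect.} Let $\tau$ be the restriction of $\tau_u$ to $\overline D$. Given a compact set of zero $p$-capacity in $\overline D$, there are smooth functions $0\le\varphi_k\le1$, equal to $1$ on it and supported near it, which tend to $0$ a.e.\ and in $W^{1,p}$. Since $\tau_u\in X$, we have $\langle\tau_u,\varphi_k\rangle\to0$. So $\tau$ vanishes on Borel sets of zero $p$-capacity, and $W_1\tau<\infty$ $\tau$-a.e.

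By Egorov's theorem there is a compact set $E\subset\overline D$ with $\int_E\zeta\,d\tau\ge\frac12\langle\tau_u,\zeta\rangle$, on which $W_\ell\tau\to0$ uniformly as $\ell\to0$. Let $\sigma=\frac14\chi_E\tau$. If $x'$ is a point of $E$ nearest to $x$, then $\sigma(B_\rho(x))\le\tau(B_{2\rho}(x'))$ for all $\rho$. Therefore $\omega_\sigma(\ell)\to0$. Moreover,
\begin{equation}\label{sigma}
\tau_u\ge\frac\eps2|\n u|^q+2\sigma,\qquad\int\zeta\,d\sigma\ge\frac18\langle\tau_u,\zeta\rangle.
\end{equation}

\medskip
\textit{(b) Insertion of singular solutions.} We construct bounded functions $g_n\ge0$ and functions $\phi_n\in W^{1,q}$, all with compact support in $D$, such that $-\Delta\phi_n=2|\n\phi_n|^q-g_n$ and
\begin{equation}\label{spikes}
\|g_n-\sigma\|_*+\|\n\phi_n\|_{L^1}+\|r_n\|_*\to0,\qquad r_n:=\min\{|\n u|^q,|\n\phi_n|^q\}.
\end{equation}

Let $\mathcal M$ be the Hardy--Littlewood maximal function of $|\n u|^q\chi_D$, which is finite a.e. By Lemma \ref{lemmeas}, $\sigma$ is a $\|\cdot\|_*$-limit of functions $g$ with the following property: for some $K=K(g)$, we have $0\le g\le K$, and $g=0$ outside $D\cap\{\mathcal M\le K\}$. By a diagonal argument, it is enough to obtain \eqref{spikes} with such a $g$ in place of $\sigma$.

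By Vitali's covering theorem there are finitely many disjoint balls $B_i\Subset D$ that cover $\{g>0\}$ up to a set of measure $1/n$. We may require that their radii are less than $1/n$, that their centers $x_i$ are Lebesgue points with $g(x_i)>0$, and that $\fint_{B_i}|g-g(x_i)|<1/n$. Let $g_n=\sum_ig(x_i)\chi_{B_i}$, and let $\phi_n$ be the sum of the functions given by Lemma \ref{spike} for $B_i$ and $\kappa=g(x_i)$. Then $g_n\to g$ boundedly in $L^1$, so $\|g_n-g\|_*\to0$ by Lemma \ref{lemmeas}(a). Also $\|\n\phi_n\|_{L^1}\le K|D|/n$, and hence $r_n\to0$ in $L^1$ by dominated convergence.

It remains to estimate $r_n$ on a ball $B_\rho(y)$ with $\rho\le1$. Let $d=\rho^{N/(N+p)}\ge\rho$. Outside the balls $B_i'=B_i\cap B_d(x_i)$ we have $r_n\le K+Cd^{-p}$, by Lemma \ref{spike}. On the other hand $\int_{B_i'}r_n\le K|B_i'|$, since $\mathcal M(x_i)\le K$. The balls $B_i'$ are disjoint, and those meeting $B_\rho(y)$ lie in $B_{3d}(y)$. Thus
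\[
\int_{B_\rho(y)}r_n\le C_K\big(\rho^Nd^{-p}+d^N\big)=2C_K\,\rho^{N-\frac{Np}{N+p}}.
\]
Since $Np/(N+p)<p$, Lemma \ref{lemmeas}(a) gives $\|r_n\|_*\to0$. This proves \eqref{spikes}.

There is $A=A(\eps,q)$ such that
\[
|\xi+\eta|^q\le\Big(1+\frac\eps4\Big)|\xi|^q+\frac32|\eta|^q+A\min\{|\xi|^q,|\eta|^q\}\qquad(\xi,\eta\in\R^N),
\]
as one sees by treating the cases $|\eta|\le|\xi|$ and $|\xi|\le|\eta|$ separately. Let $v_n=u+\phi_n$ and $e_n=g_n-\sigma+Ar_n$, so that $\|e_n\|_*\to0$. With $\eps'=2^{-q-1}\eps$, \eqref{sigma} gives
\begin{equation}\label{almost}
\begin{split}
\tau_{v_n}&=\tau_u+2|\n\phi_n|^q-g_n+|\n u|^q-|\n v_n|^q\\
&\ge\frac\eps4|\n u|^q+\frac12|\n\phi_n|^q+\sigma-e_n\ \ge\ \eps'|\n v_n|^q+\sigma-e_n.
\end{split}
\end{equation}

\medskip
\textit{(c) Removal of the error.} Since $\sigma\ne0$ and $\|\sigma\|_*<\infty$, Poincar\'e's inequality and \eqref{star}, applied to $\psi$ minus its mean over $D$, give
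\[
\|\psi\|^p_{W^{1,p}(D)}\le C\Big(\int_D|\n\psi|^p+\int|\psi|^pd\sigma\Big).
\]
Choose positive numbers $\delta_n\to0$ with $\|e_n\|_*/\delta_n\to0$, and let $h_n=e_n/\delta_n-\sigma$. The measure $\sigma$ acts continuously on $W^{1,p}(D)$, so $h_n\in X$. The norms $\|h_n\|_*$ are bounded. For large $n$, the last inequality and \eqref{star} yield
\[
\langle2h_n,|\psi|^p\rangle\le c_0\int_\Om|\n\psi|^p\qquad(\psi\in\cT).
\]
We apply Proposition \ref{propcomp}(i), followed by Proposition \ref{dual} in (E) and by Proposition \ref{robinsuper} with $\theta=1/2$ in (R). We obtain supersolutions $U_n$ with data $h_n$ that are bounded in $V$; in (E) the bound follows from \eqref{cacc}, after subtracting constants. The functions $w_n=\delta_nU_n$ tend to $0$ in $V$ and satisfy
\[
Lw_n\ge\delta_n^{1-q}|\n w_n|^q+e_n-\delta_n\sigma.
\]
Let $u_n=v_n+w_n$. By \eqref{almost}, for large $n$,
\[
\tau_{u_n}\ge(1+\eps')|\n v_n|^q+\delta_n^{1-q}|\n w_n|^q-|\n u_n|^q\ge\frac{\eps'}2|\n u_n|^q.
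\]
So $u_n$ is a strict supersolution, and $u_n\to u$ in $\cS$.

\medskip
\textit{(d) The gain.} By \eqref{spikes}, $2\int|\n\phi_n|^q=\int g_n$ is bounded, and
\[
2\int\zeta|\n\phi_n|^q=\int\zeta g_n+\int\n\phi_n\cdot\n\zeta\ \longrightarrow\ \int\zeta\,d\sigma.
\]
Since $\n\phi_n\to0$ in measure and $w_n\to0$ in $V$, the Brezis--Lieb lemma \cite{bl} gives
\[
\int\zeta|\n u_n|^q=\int\zeta|\n u|^q+\int\zeta|\n\phi_n|^q+o(1).
\]
Moreover $\langle Lu_n,\zeta\rangle\to\langle Lu,\zeta\rangle$. Hence $\langle\tau_{u_n},\zeta\rangle\to\langle\tau_u,\zeta\rangle-\frac12\int\zeta\,d\sigma$, and \eqref{claim} follows from \eqref{sigma}.

\step{4}{conclusion} A sequence in $\cS$ that converges in $L^1_{\rm loc}(\Om)$, respectively in $L^1(\Om)$, is bounded in $V$. In (E) this follows from \eqref{cacc}. In (R) it follows from
\[
\int_\Om|\n u|^q\le\beta\int_{\de\Om}u-\lambda\langle f,1\rangle\le C\big(1+\|u\|_{W^{1,1}(\Om)}\big)\qquad(u\in\cS).
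\]
Such a sequence therefore converges weakly in $V$. By the weak upper semicontinuity of $\Phi(\cdot,m)$, the set $\cS$ is closed, hence a complete metric space, and each map $u\mapsto\langle\tau_u,\zeta\rangle$ is upper semicontinuous on it. The sets
\[
\cS_{\zeta,k}=\{u\in\cS:\ \langle\tau_u,\zeta\rangle<1/k\},\qquad k\in\mathbb N,
\]
are thus open. By Step 1 and repeated use of \eqref{claim}, they are dense. In (E), let $\zeta$ run through a sequence whose positivity sets cover $\Om$. The intersection of the sets $\cS_{\zeta,k}$ is exactly the set of solutions. By Baire's theorem it is a dense $G_\delta$ subset of $\cS$, which is nonempty by Step 1. This proves (iii) and completes the proof of (i).
\end{proof}

\begin{remark}[Nonnegative measures]
Let $f\ge0$ be a finite measure on $\overline\Om$. By Theorem \ref{main}, problem \eqref{robin} is solvable for some $\lambda>0$ if and only if $\int|\psi|^pdf\le C\|\psi\|^p_{W^{1,p}(\Om)}$ for all $\psi\in C^1(\overline\Om)$. Indeed, either condition implies $f\in X$, and the second is equivalent to $\lambda_{1,f,\infty}(\Om)>0$.
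\end{remark}

We close with two examples.

\begin{example}[The upper bound is attained]
Let $p<N$, $\Om=B_1$ and $f=|x|^{-p}$. For $a>0$, the function
\[
u(x)=\frac a\beta+a\int_{|x|}^1s^{1-p}ds
\]
belongs to $W^{1,q}(B_1)$ and solves \eqref{robin} with $\lambda=(N-p)a-a^q$. The largest of these values of $\lambda$ is $(p-1)^{p-1}(\frac{N-p}p)^p$. On the other hand, $\lambda_{1,f,\infty}(B_1)$ is at most $\lambda_{1,f}(B_1)$, which is the Hardy constant $(\frac{N-p}p)^p$. Hence, for both problems,
\[
\lambda^*=(p-1)^{p-1}\Big(\frac{N-p}p\Big)^p=(p-1)^{p-1}\lambda_1.
\]
For $q=2$ these are the radial solutions computed in \cite{ddr}. Since $u+c$ is a supersolution for every $c\ge0$, Theorem \ref{main}(iii) shows that for $0<\lambda<\lambda^*$ the solutions of \eqref{robin} form an unbounded set in $L^1(B_1)$.
\end{example}

\begin{example}[Large sign-changing data]
Let $\Om$ be any domain, let $G\in L^q_{\rm loc}(\Om;\R^N)$ be any vector field, and let $f=-\dv G-|G|^q$. Young's inequality gives $\lambda_{1,f}(\Om)\ge(p-1)^{1-p}$. Therefore the equation
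\[
\Delta u+|\n u|^q=\lambda\big(\dv G+|G|^q\big)\quad\text{in }\Om
\]
has a weak solution for every $0<\lambda<c_0(p-1)^{1-p}$. This range depends only on $N$ and $q$, however large or oscillating $G$ is.
\end{example}

\end{document}
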